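# A Short Proof for Truthful Online Scheduling with Commitments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar, Kalp-Shaltiel, Lucier, Menache, Naor and Yaniv showed that online preemptive scheduling with deadlines admits a truthful, constant-competitive mechanism that tells each user the outcome and the price well before the deadline, provided that deadlines have enough slack. Their proof combines dual fitting, a simulator, dyadic copies of each job, and resource augmentation theorems.

We give a short, self-contained proof. The mechanism runs jobs in one fixed order and rejects a job when a single inequality fails. The analysis consists of a monotonicity claim and two counting lemmas, and it is the same for any number of servers. It also improves the constants.

## 1. Introduction

A cloud provider that sells completion by a deadline must choose among requests without knowing which requests will follow. In the standard abstraction there are $C$ identical servers, and jobs arrive over time. Job $j$ has a value $v_j$, a demand $D_j$, an arrival time $a_j$ and a deadline $d_j$. The provider wants to maximize the value of the jobs finished on time. No constant competitive ratio is possible in general [2], so one assumes *deadline slackness*: $d_j-a_j\ge sD_j$ for all $j$, for a known $s>1$. Azar et al. [1] impose two further requirements.

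**Truthfulness.** All four parameters of a job are private to its owner. No owner should profit from misstating the value, inflating the demand, arriving late or announcing an earlier deadline.

**Commitments.** A user who is turned away needs time to go elsewhere, so the answer must come early.

**Definition 1.1** ([1]). A mechanism is *$\beta$-responsive* if each job $j$ receives a final answer no later than $d_j-\beta D_j$. The answer is either a rejection, or a price together with a guarantee of completion by $d_j$.

### 1.1 Our Results

The main theorem of [1] says that for every $\beta\ge0$ and all sufficiently large $s$, some mechanism for $C$ servers is truthful, $\beta$-responsive and $O(1)$-competitive. We prove it in the following form.

**Theorem 1.2.** *Let $C\ge1$, $\beta\ge0$ and $s>\beta+1$, and put $z=\sqrt[3]{s-\beta}$. There is a deterministic, truthful, $\beta$-responsive mechanism for $C$ identical servers with competitive ratio at most*
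$$1+\frac{s+\beta}{s-\beta}\left(\frac{z+1}{z-1}\right)^{2}.$$

The quantitative statement in [1] is the next corollary. It is proved there with $(c_0,s_0)=(9,12)$ for one server and $(94.248,\,139.872)$ for several.

**Corollary 1.3.** *Let $c_0=12/5$ and $s_0\ge12$. For every $C$ and every $s>s_0$, there is a truthful, $(2s/s_0)$-responsive mechanism with competitive ratio at most*
$$c_0+O\!\left(\frac1{\sqrt[3]{s/s_0}-1}\right)+O\!\left(\frac1{(\sqrt[3]{s/s_0}-1)^3}\right).$$
*The ratio is also less than $12$ throughout this range.*

Appendix A makes the substitution. It also recovers the other two theorems announced in Section 1.1 of [1].

Three observations shorten the proof.

1. A mechanism can meet Definition 1.1 by finishing or rejecting each job by $d_j-\beta D_j$. Its guarantees then hold automatically, so no simulator or feasibility argument is needed.
2. If the priority order is fixed by the reports alone, a better report only removes jobs from in front of $j$. This gives monotonicity in all four parameters at once.
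3. In our order, the suspended jobs of a density class never outnumber the running jobs of higher classes. Integrating this count over time bounds the wasted work, in place of the charging argument that [1] takes from [7].

Our mechanism processes jobs before it commits to them. Definition 1.1 permits this, and [1] notes that its own fully truthful mechanism is not guaranteed to avoid it.

### 1.2 Related Work

Lucier et al. [7] gave a constant-competitive scheduler under slackness, without truthfulness or commitment. They let a job preempt another only if it is denser by a factor $\gamma$, and they start no job after $d_j-\mu D_j$. Azar et al. [1] obtained monotonicity by grouping densities into classes, using the fact that lower classes do not affect higher ones. They also introduced shortened deadlines, for use in their simulator. We borrow all of these ideas, as well as the choice of $\gamma$ and $\mu$. Our rejection rule is the latest-start rule of [7], applied at all times to the remaining demand. The step from monotonicity to truthful payments is standard [5, 8], and we include it for completeness.

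The closest earlier simplification is due to Loiseau and Wu [6], who analyze the single-server schedulers of [7] and [1] without dual fitting. They quote the charging bound of [7] and the feasibility theorem of [1], and they treat neither incentives nor multiple servers. Eberle [4] obtains the optimal dependence on small slack for non-strategic scheduling without commitment. Like us, she discards jobs according to their remaining demand and compares with the optimum one density level at a time. The covering step in our Lemma 3.4 is the classical one behind the one-dimensional Hardy–Littlewood maximal inequality.

Chen et al. [3] show that, on one server with $\beta>1$ and $\beta\le s<\beta+1$, no deterministic $\beta$-responsive scheduler has a bounded ratio. In that setting, the range of $s$ in Theorem 1.2 is therefore best possible apart from its endpoint. They also remark that their construction defeats schedulers that may have to commit to a job before finishing it. Ours never has to.

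Our proofs use no result from these papers.

## 2. Preliminaries

### 2.1 Scheduling Model

An instance is a finite set of jobs. Each has a fixed identifier and a *type* $\langle v_j,D_j,a_j,d_j\rangle$ with $v_j,D_j>0$ and $d_j-a_j\ge sD_j$, which is revealed at time $a_j$. At any moment a server runs at most one job, and a job occupies at most one server. Preemption and migration are allowed. A job is *completed* once it has run for $D_j$ time units within $[a_j,d_j]$.

A mechanism has competitive ratio at most $r$ if, on every instance, an optimal offline schedule completes at most $r$ times as much value as the mechanism does. We write $|S|$ for the size of a finite set or the total length of a set of times.

### 2.2 Mechanisms and Incentives

As in [1], a user of type $\langle v,D,a,d\rangle$ may report $\langle v',D',a',d'\rangle$ with any $v'>0$ and with $D'\ge D$, $a'\ge a$, $d'\le d$. A report that violates slackness is refused. If the reported job is completed, the user's utility is $v$ minus the payment. Otherwise the user receives nothing and pays nothing. A mechanism is *truthful* if the true type is always a utility-maximizing report, whatever the others report.

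One type *dominates* another if its value and deadline are at least as large, and its demand and arrival time are at most as large.

## 3. Truthful Committed Scheduling

Fix $\beta$, $s$ and $z$ as in Theorem 1.2, and set
$$\mu=z^2,\qquad \gamma=\frac z{z-1}.$$
Since $z>1$, we have $\gamma,\mu>1$ and $\beta+\mu<s$. The *class* and the *cutoff* of job $j$ are
$$\ell_j=\lfloor\log_\gamma(v_j/D_j)\rfloor,\qquad e_j=d_j-\beta D_j .$$
Order the jobs by decreasing class, then by increasing arrival time, then by identifier. Let $q_j(t)$ be the demand of $j$ that remains at time $t$. A job is *active* from its arrival until it is completed or rejected. An active job that is not running is *waiting*.

> **Algorithm 1: Truthful committed mechanism for $C$ servers**
>
> 1. At every time, run the first $C$ active jobs in the order (all of them, if there are fewer).
> 2. Reject an unfinished job $j$ as soon as $t+\mu q_j(t)\ge e_j$, where $t$ is the current time.
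> 3. At time $e_j$, announce the outcome of $j$. If $j$ was completed, deliver its result at $d_j$ and charge its *critical value*. This is the infimum of the values with which $j$ would have been completed, all other reported data being unchanged.

The set of running jobs changes only at arrivals, completions and rejections, so the schedule is well defined. Because $\beta+\mu<s$, we have $a_j+\mu D_j<e_j$. Hence $j$ is active on a nonempty interval $[a_j,t_j)$, and
$$t+\mu q_j(t)<e_j\qquad\text{for all }t\in[a_j,t_j).\tag{1}$$

### 3.1 Correctness

**Claim 3.1.** *If job $j$ is completed, it is still completed when its report is replaced by a dominating one.*

*Proof.* By induction along the order, the behavior of each job is determined by its own report and those of the jobs preceding it. Let $F$ be the set of times at which fewer than $C$ predecessors of $j$ are active. While active, $j$ runs exactly at the times in $F$. For every time $t$, put
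$$q(t)=D_j-|F\cap[a_j,t]|,$$
so that $q(t)=D_j$ for $t\le a_j$. From its arrival until it leaves, $j$ has remaining demand $q(t)$. Thus $j$ is completed if and only if
$$t+\mu q(t)<e_j\quad\text{for every }t\text{ with }q(t)>0.$$

A dominating report does not lower the class of $j$ or delay its arrival. The new predecessors of $j$ therefore form an initial segment of the old ones, and they behave as before. So $F$ can only grow. Since $D_j$ and $a_j$ do not increase, neither does $q(t)$, for any $t$. Finally, $e_j$ does not decrease. The displayed condition is therefore preserved. ∎

**Claim 3.2.** *Algorithm 1 is $\beta$-responsive and truthful.*

*Proof.* By (1), job $j$ is completed or rejected by time $e_j$. This holds for every value it could report, and $e_j$ does not depend on that value. The value affects the outcome only through the position of $j$ in the order. The critical value can thus be found at time $e_j$, by replaying the reports received so far once for each position. This proves responsiveness.

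For truthfulness, fix the other reports and let $v$ be the true value of $j$. Let $p$ be the critical value for its true demand, arrival time and deadline, with $\inf\emptyset=\infty$. By Claim 3.1, reporting the truth leads to completion if $v>p$, and it leads to rejection if $v<p$. It therefore yields utility $\max\{0,v-p\}$. By Claim 3.1 again, any permitted misreport that is not refused has a critical value $p'\ge p$. So a misreport yields either $0$ or $v-p'\le v-p$. ∎

### 3.2 Competitive Ratio

Let $x_j$ be the total time for which job $j$ runs, and let
$$w_\ell=\sum_{j:\,\ell_j\ge\ell}x_j$$
be the work spent on classes $\ell$ and above. Let $R$ be the set of rejected jobs, and let $X\subseteq R$ consist of those completed by a fixed optimal schedule. By (1) and continuity, rejection occurs with equality in Rule 2, so
$$t_j=e_j-\mu(D_j-x_j)\qquad\text{for }j\in R.\tag{2}$$

The first lemma bounds the work wasted on rejected jobs.

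**Lemma 3.3.** *For every integer $\ell$,*
$$(\mu-1)\sum_{j\in R:\,\ell_j=\ell}x_j\le w_{\ell+1}.$$

*Proof.* Call a job *suspended* if it is waiting and has run before. Suppose that $j\in R$ first runs at time $u$. Then $u<e_j-\mu D_j$ by (1), so $t_j-u>\mu x_j$ by (2). Hence $j$ is suspended for more than $(\mu-1)x_j$ time units.

It now suffices to prove the following statement and integrate it over $t$: *at any time $t$, the number of suspended jobs of class $\ell$ is at most the number of running jobs of higher classes.*

Assume that some job of class $\ell$ is suspended at time $t$, and let $j$ be the last one in the order. It ran at some time $t'<t$. Let $P$ consist of $j$ and the class-$\ell$ jobs that precede $j$ and are active at $t$. Every job in $P$ arrived by $a_j\le t'$, so it was also active at $t'$. As $j$ was running then, $|P|\le C$.

Since $j$ is waiting at time $t$, exactly $C$ jobs are running, and all of them precede $j$. If $h$ of them have class above $\ell$, the other $C-h$ belong to $P$. So at most $h$ members of $P$ are waiting. By the choice of $j$, these include every suspended job of class $\ell$. ∎

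The second lemma bounds the demand of the jobs in $X$.

**Lemma 3.4.** *Let $\lambda=\dfrac{s+\beta+\mu}{s-\beta-\mu}$. For every integer $\ell$,*
$$\sum_{j\in X:\,\ell_j\ge\ell}D_j\le\lambda w_\ell .$$

*Proof.* Let $B$ be the set of times at which all $C$ servers run jobs of class at least $\ell$. Then $C|B|\le w_\ell$.

Take $j\in X$ with $\ell_j\ge\ell$, and let $I_j=[a_j,d_j]$. Job $j$ waits only at times in $B$, so (2) and $\mu>1$ give
$$|I_j\cap B|\ \ge\ t_j-a_j-x_j\ \ge\ |I_j|-(\beta+\mu)D_j .$$
Thus $|I_j\setminus B|\le(\beta+\mu)D_j$ and, by slackness, $|I_j\cap B|\ge(s-\beta-\mu)D_j$. It follows that
$$|I_j\setminus B|\le\kappa\,|I_j\cap B|,\qquad\text{where }\kappa=\frac{\beta+\mu}{s-\beta-\mu}.$$

Let $U$ be the union of these windows $I_j$, and choose a minimal subfamily that still covers $U$. No point lies in three of its members, because among three intervals with a common point, one is covered by the other two. Summing the last inequality over the subfamily gives $|U\setminus B|\le2\kappa|B|$. Hence $|U|\le(1+2\kappa)|B|=\lambda|B|$.

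The optimal schedule completes all the jobs in question within $U$. Their total demand is therefore at most $C|U|\le\lambda w_\ell$. ∎

**Proof of Theorem 1.2.** By Claim 3.2, only the ratio remains to be bounded. Let $V$ be the value completed by the mechanism, and let $W=\sum_j\gamma^{\ell_j}x_j$. We multiply each lemma by $\gamma^\ell$ and sum over all integers $\ell$, using
$$\sum_{\ell\le m}\gamma^\ell=\frac{\gamma}{\gamma-1}\,\gamma^m .$$
Lemmas 3.3 and 3.4 become, respectively,
$$\sum_{j\in R}\gamma^{\ell_j}x_j\le\frac{W}{(\gamma-1)(\mu-1)}=\frac W{z+1},\qquad\qquad \sum_{j\in X}\gamma^{\ell_j}D_j\le\lambda W.$$

Recall that $\gamma^{\ell_j}D_j\le v_j<\gamma^{\ell_j+1}D_j$. The completed jobs thus contribute at most $V$ to $W$. The first inequality gives $W\le V+W/(z+1)$, that is, $W\le\frac{z+1}{z}V$. By the second, the optimal value is at most
$$V+\sum_{j\in X}v_j\ \le\ V+\gamma\lambda W\ \le\ \left(1+\lambda\,\frac{z+1}{z-1}\right)V.$$
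Finally, $\mu=(s-\beta)/z$, so
$$\lambda=\frac{s+\beta+(s-\beta)/z}{(s-\beta)(1-1/z)}\le\frac{s+\beta}{s-\beta}\cdot\frac{z+1}{z-1}.\qquad∎$$

## 4. Conclusion

One priority order and one rejection rule give truthfulness, responsiveness and a constant competitive ratio on any number of servers, for every $s>\beta+1$.

Azar et al. also discuss two properties outside their main theorem: committing before any processing, and committing within a fixed fraction of each job's window. Their simulation-based schedulers achieve both when arrival times are public or users are not strategic. Algorithm 1 has neither property. In particular, it does not settle their question of whether the second is compatible with full truthfulness and a constant ratio.

## Appendix A. Deriving the Statements of Section 1.1

Write $f(y)=\frac1{y-1}+\frac1{(y-1)^2}$, which is decreasing for $y>1$. The bound in Theorem 1.2 equals
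$$\frac{2s}{s-\beta}+4\,\frac{s+\beta}{s-\beta}\,f(z).$$
Since $u^2\le u+u^3$ for $u\ge0$, we also have $f(y)\le\frac2{y-1}+\frac1{(y-1)^3}$.

**Proof of Corollary 1.3.** Take $\beta=s/6$. This is at least $2s/s_0$, so the mechanism is $(2s/s_0)$-responsive. We have $s-\beta=5s/6>10$ and $z\ge\sqrt[3]{s/s_0}$. The ratio is therefore at most
$$\tfrac{12}5+\tfrac{28}5\,f\big(\sqrt[3]{s/s_0}\big),$$
which has the stated form. Moreover $z>2.15$, so the ratio is at most $1+\frac75\,(3.15/1.15)^2<12$. ∎

In particular, for any $\beta\ge0$, slackness $s>\max\{12,6\beta\}$ suffices for a truthful, $\beta$-responsive, $12$-competitive mechanism.

Two other choices of $\beta$ give the remaining theorems announced in [1].

- With $\beta=0$, the ratio is at most $2+4f(\sqrt[3]s)$ for every $s>1$. This implies their bound for truthful scheduling without commitment.
- With $\beta=s/2$, the ratio is at most $4+12f(\sqrt[3]{s/2})$ for every $s>2$. This implies their bound for an $(s/2)$-responsive scheduler, which has leading constant $5$, requires $s>4$ and does not include truthfulness.
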